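# What pair statistics say about approximation resistance

Claude

*Autonomous unpublished manuscript*

**Abstract.** A predicate is approximation resistant if it is hard to beat a random assignment even on almost satisfiable instances. Austrin and Mossel proved, under the Unique Games Conjecture, that if a predicate supports a pairwise independent distribution then every predicate it implies is resistant. They asked whether the converse holds. We show that it does not. For symmetric predicates without negations, however, the law of a pair of coordinates does decide resistance: we prove the conjecture of Guruswami and Lee and extend it to every finite alphabet. Lastly, we give a symmetric predicate on ten bits which is resistant but not strongly resistant.

## Annotated Content

§0 Introduction

§1 Definitions and basic facts

§2 When every weaker predicate is resistant

> [We answer the question of Austrin and Mossel.]

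§3 Symmetric predicates without negations: a characterization

> [Resistance holds exactly when a convex hull of pair statistics meets the positive semidefinite cone.]

§4 Symmetric predicates with negations

> [The analogous statement fails, and the example separates resistance from two of its variants.]

## §0 Introduction

Håstad [Hå01] proved that for 3SAT and 3LIN it is NP-hard to do better than a random assignment. Such predicates are called *approximation resistant*. A predicate $P\subseteq\{\pm1\}^k$ is *hereditarily* resistant if every $Q$ with $P\subseteq Q\subsetneq\{\pm1\}^k$ is resistant.

Austrin and Mossel [AM09] showed, under Khot's Unique Games Conjecture (UGC) [Kh02], that $P$ is hereditarily resistant if it supports a pairwise independent distribution with uniform marginals. An example from [GLST98] shows that this condition is not necessary for resistance. They asked whether it is necessary for hereditary resistance.

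There was evidence for a positive answer. A predicate which fails the condition implies the sign of a quadratic polynomial with no constant term, and Austrin, Benabbas and Magen [ABM12] showed that symmetric predicates of this form are approximable. Austrin and Håstad [AH13] proved that pairwise independence characterizes the stronger property of uselessness. Some individual quadratic and linear threshold predicates are known to be resistant [AH13], [Po19], but those results do not cover all the predicates they imply.

Below, assertions of resistance assume the UGC, and assertions of non-resistance assume $\mathrm P\ne\mathrm{NP}$. A proof of the UGC has been announced in [Op26]; we do not use it. The integrality gaps and rounding algorithms of §§2–4 are unconditional.

Our main result answers the question negatively (see 2.6).

**0.1 Theorem.** *Let $n$ be a sufficiently large multiple of $4$, and let*
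$$P_n=\Big\{(y_0,z_0,\dots,y_n,z_n)\in\{\pm1\}^{2n+2}:\ \big(\tfrac n2-1\big)y_0z_0+\sum_{a=1}^n y_az_a>0\Big\}.$$
*Then $P_n$ is hereditarily approximation resistant, and it supports no pairwise independent distribution.*

When negations are not allowed, the benchmark is the best biased random assignment. Austrin and Håstad [AH13] showed that a Boolean predicate is then resistant if it supports a distribution with equal marginals and equal non-negative covariances. Guruswami and Lee [GL17] conjectured that for symmetric predicates this is also necessary. They proved it when the set of accepted Hamming weights is an interval or is closed under $s\mapsto k-s$. We prove the conjecture, for all alphabets and with less symmetry (see 3.5).

**0.2 Theorem.** *Let $\Sigma$ be finite. Let $P\subseteq\Sigma^k$ be non-empty, contain no constant string, and be invariant under a $2$-transitive group of permutations of the coordinates. Then (A) and (B) are equivalent:*

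*(A) $P$ is approximation resistant without negations;*

*(B) for some distribution on $P$, the joint law of two random distinct coordinates is a positive semidefinite $\Sigma\times\Sigma$ matrix.*

*If $\Sigma=\{0,1\}$ and $P$ is symmetric, with least and greatest accepted weights $s_0,s_1$, they are also equivalent to*

*(C) $k(s_0+s_1-1)^2\ge4(k-1)s_0s_1$.*

Guruswami and Lee left open whether, with negations, a resistant symmetric predicate must support a pairwise independent distribution. Our answer settles two further points.

Khot, Tulsiani and Worah [KTW14] characterized *strong* resistance by the existence of a "vanishing measure". The preprint [KTW13] states the same criterion for ordinary resistance, while the published result is restricted to strong resistance; see also [Po19, §3.2]. We show that the restriction is needed. Austrin and Khot [AK13] asked whether resistance can differ between general and $k$-partite instances. It can.

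**0.3 Theorem.** *The predicate "exactly two or exactly six of ten literals are true" is approximation resistant. It supports no pairwise independent distribution, it is not strongly resistant, and it is not resistant on $10$-partite instances.*

The method comes from Shelah's work on majority decisions [Sh04]. He replaces an electorate by its vector of pair statistics, which ranges over a convex hull. He then averages over a stabilizer, so that most pairs become ties and only a few parameters remain. Here the accepted strings play the part of the voters. In §2, averaging ties all pairs outside a perfect matching. Applied to a separating polynomial, it also controls all the weaker predicates at once. In §3 and §4, averaging leaves the law of a single pair.

**0.4 Question.** If every predicate implied by $P$ is strongly resistant, must $P$ support a pairwise independent distribution?

**0.5 Notation.** Let $[N]=\{1,\dots,N\}$. PSD means symmetric positive semidefinite, and $\langle B,M\rangle=\sum_{a,b}B(a,b)M(a,b)$. Let $\operatorname{cl}(t)$ be the point of $[-1,1]$ nearest to $t$. A distribution on $\{\pm1\}^k$ is *pairwise independent* if $\mathbb Ex_i=\mathbb Ex_ix_j=0$ for all $i\ne j$.

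## §1 Definitions and basic facts

**1.1 Hypothesis.** We have $k\ge2$, a finite set $\Sigma$, and $\emptyset\ne P\subseteq\Sigma^k$. There are two settings.

(a) *Signed* (§2, §4). Here $\Sigma=\{\pm1\}$, a constraint applies $P$ to literals of $k$ distinct variables, and $\rho=\rho(P)=|P|/2^k$.

(b) *Unsigned* (§3). A constraint applies $P$ to $k$ distinct variables, and $\rho=\max_\alpha\alpha^{\otimes k}(P)$, where $\alpha$ ranges over the distributions on $\Sigma$.

**1.2 Definition.** 1) An *instance* is a rational probability distribution on finitely many constraints. The *value* of an assignment is the probability that it satisfies a random constraint. The largest value is $\operatorname{opt}$.

2) When $\rho<1$, we call $P$ *resistant* if for every small $\varepsilon>0$ it is NP-hard to distinguish $\operatorname{opt}\ge1-\varepsilon$ from $\operatorname{opt}\le\rho+\varepsilon$. It is *strongly resistant* if this holds with the second case replaced by "every assignment has value within $\varepsilon$ of $\rho$".

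3) An instance is *$k$-partite* if its variables fall into $k$ parts and the $i$-th argument of each constraint comes from the $i$-th part.

**1.3 Definition.** 1) In the unsigned setting, a solution of the *basic semidefinite program* consists of a unit vector $v_*$, vectors $v_{u,a}$ for variables $u$ and symbols $a$, and a distribution $\mu_C$ on $\Sigma^k$ for each constraint $C=(u_1,\dots,u_k)$. We require, for all $i,j,a,b$,
$$\langle v_*,v_{u_i,a}\rangle=\mu_C(x_i=a),\qquad \langle v_{u_i,a},v_{u_j,b}\rangle=\mu_C(x_i=a,\ x_j=b).$$
The value of the solution is $\mathbb E_C\,\mu_C(P)$. The largest value is $\operatorname{sdp}$, and $\operatorname{sdp}\ge\operatorname{opt}$.

2) In the signed setting we write the same program with unit vectors $v_u$, where $v_{u,\pm1}=(v_*\pm v_u)/2$. The literal $\pm u$ gets the vector $\pm v_u$. If the literals of $C$ have vectors $w_1,\dots,w_k$, the requirements on the law $\mu_C$ of their values are
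$$\mathbb E_{\mu_C}x_i=\langle v_*,w_i\rangle,\qquad \mathbb E_{\mu_C}x_ix_j=\langle w_i,w_j\rangle .$$

3) $P$ has a *full gap* if for every $\varepsilon>0$ some instance has $\operatorname{sdp}=1$ and $\operatorname{opt}\le\rho+\varepsilon$.

4) $P$ is *roundable* if, for some $\delta>0$, a randomized polynomial time algorithm turns every solution of value at least $1-\delta$ into an assignment of expected value at least $\rho+\delta$.

**1.4 Fact.** 1) (Raghavendra [Ra08]) *Assume the UGC, and fix a finite set of predicates on a finite alphabet. If some instance has $\operatorname{sdp}\ge c$ and $\operatorname{opt}\le s$, then for every $\eta>0$ it is NP-hard to distinguish $\operatorname{opt}\ge c-\eta$ from $\operatorname{opt}\le s+\eta$. In particular, a predicate with $\rho<1$ and a full gap is resistant.*

2) *If $P$ is roundable and $\mathrm P\ne\mathrm{NP}$, then $P$ is not resistant.*

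The reduction in (1) adds independent noise to its queries. So constraints with a repeated variable have negligible weight and can be discarded.

For (2), $\operatorname{opt}\ge1-\delta/2$ gives $\operatorname{sdp}\ge1-\delta/2$, while $\operatorname{opt}\le\rho+\delta/2$ gives $\operatorname{sdp}<1-\delta$. The program can be solved to any fixed accuracy in polynomial time.

**1.5 Claim** (known; see [AM09], [AH11]). *Work in the signed setting.*

1) *If $P$ supports a pairwise independent distribution, it has a full gap.*

2) *Otherwise, some multilinear polynomial of degree at most $2$ with no constant term is strictly positive on $P$.*

*Proof.* 1) Apply $P$ to $k$ variables with all $2^k$ sign patterns. Every assignment has value $\rho$, and orthonormal vectors give $\operatorname{sdp}=1$.

2) Separate the origin from the convex hull of the points $\big((x_i)_i,(x_ix_j)_{i<j}\big)$, $x\in P$. $\square_{1.5}$

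**1.6 Fact.** *If $q$ has degree at most $2$ on a cube with the uniform measure, then $\|q\|_2\le9\|q\|_1$.*

*Proof.* Bonami's inequality [OD14, Ch. 9] gives $\|q\|_4\le3\|q\|_2$. Hölder's inequality gives $\|q\|_2^3\le\|q\|_1\|q\|_4^2$. $\square_{1.6}$

Our algorithms round by small truncated Gaussians, as in [CW04] and [Ha05].

**1.7 Claim.** *Let $Z_1,\dots,Z_k$ be centered jointly Gaussian variables with variances at most $\beta$. Let $|c_i|\le1$ and $t_i=\operatorname{cl}(\varepsilon Z_i+\varepsilon^2c_i)$, where $0<\varepsilon\le1$. Then*
$$\mathbb Et_i=\varepsilon^2c_i+O(\varepsilon^3),\qquad \mathbb Et_it_j=\varepsilon^2\,\mathbb EZ_iZ_j+O(\varepsilon^3),$$
*and $\mathbb E\prod_{i\in S}|t_i|=O(\varepsilon^3)$ when $|S|\ge3$. The constants depend only on $\beta$.*

*Proof.* Use $|\operatorname{cl}(t)-t|\le|t|^3$, $|\operatorname{cl}(t)|\le\min(1,|t|)$, and Hölder's inequality. $\square_{1.7}$

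## §2 When every weaker predicate is resistant

In this section $n\ge16$ is a multiple of $4$, and $P_n$ is as in 0.1.

**2.1 Main Claim.** *If $n$ is large enough, every $Q$ with $P_n\subseteq Q\subseteq\{\pm1\}^{2n+2}$ has a full gap.*

**2.2 Definition.** 1) Put $p_a=y_az_a$, and use $(y,p)\in\{\pm1\}^{n+1}\times\{\pm1\}^{n+1}$ as coordinates. Let
$$\ell(p)=\big(\tfrac n2-1\big)p_0+p_1+\dots+p_n ,$$
so that $P_n=\{\ell>0\}$. As a function of $p$, this is a predicate of the presidential type studied in [HP20].

2) Let $\Pi$ be the group generated by the $n+1$ sign changes $(y_a,z_a)\mapsto(-y_a,-z_a)$. It is the stabilizer of $p_0,\dots,p_n$ among the sign changes. Averaging over $\Pi$ means fixing $p$ and taking $y$ uniform.

3) Let $\bar Q(p)=\Pr_y[(y,p)\in Q]$.

4) The set $\{\ell=1\}$ is the union of two slices:

- $W_-$, where $p_0=-1$ and exactly $3n/4$ of $p_1,\dots,p_n$ equal $1$;
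- $W_+$, where $p_0=1$ and exactly $n/4+1$ of them equal $1$.

**2.3 Observation.** 1) The values of $\ell$ are odd integers and $\ell(-p)=-\ell(p)$. So $\rho(P_n)=\frac12$.

2) Every pairwise independent distribution has $\mathbb E\ell=0$. So none is supported on $P_n$.

3) Let $\mu^*$ take $p$ uniform in $W_-$ and, independently, $y$ uniform. It is supported on $P_n$, and
$$\mathbb E\,y_0z_0=-1,\qquad \mathbb E\,y_az_a=\tfrac12\quad(1\le a\le n).$$
By $\Pi$-invariance, every coordinate has mean $0$ and every other pair has correlation $0$.

*Proof of 2.1.* By 1.5(1) we may assume that $Q$ supports no pairwise independent distribution. The instance is built from many copies of the triangle, the usual gap example for Max-Cut.

Take variables $x_{j,i,m}$ with $j,m\in[N]$ and $i\in\mathbb Z_3$. For $a=0,\dots,n$, choose $j_a,m_a,m'_a\in[N]$, $i_a\in\mathbb Z_3$ and a sign $s_a$, all uniformly and independently. Apply $Q$ to the literals
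$$y_a=s_a\,x_{j_a,i_a,m_a}\quad(0\le a\le n),$$
$$z_0=-s_0\,x_{j_0,i_0,m_0'},\qquad z_a=-s_a\,x_{j_a,i_a+1,m_a'}\quad(1\le a\le n).$$
The instance is this distribution, conditioned on $j_0,\dots,j_n$ being distinct and on $m_0\ne m_0'$.

$(*)_1$ $\operatorname{sdp}=1$.

[Why? Take $N$ mutually orthogonal planes, all orthogonal to $v_*$. In the $j$-th plane take three unit vectors $v_{j,i}$ with mutual inner products $-\frac12$. Give $x_{j,i,m}$ the vector $v_{j,i}$. In every constraint, the inner products of the literal vectors are exactly the moments in 2.3(3). So we may take $\mu_C=\mu^*$.]

Now fix an assignment. Let $\xi_{j,i}\in[-1,1]$ be the average of $x_{j,i,m}$ over $m$, and put
$$\tau=\mathbb E_{j,i}\,\xi_{j,i}^2,\qquad t=-\mathbb E_{j,i}\,\xi_{j,i}\xi_{j,i+1}.$$

$(*)_2$ $|t|\le\tau\le1$ and $t\le\frac13$.

[Why? The first inequality is Cauchy–Schwarz. For the last, $-(\xi_0\xi_1+\xi_1\xi_2+\xi_2\xi_0)$ is multilinear and is at most $1$ on $\{\pm1\}^3$.]

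$(*)_3$ Before conditioning, $p_0,\dots,p_n$ are independent, with $\mathbb Ep_0=-\tau$ and $\mathbb Ep_a=t$ for $a\ge1$. Also $y$ is uniform and independent of $p$.

[Why? The pairs are chosen independently, and the sign $s_a$ affects $y_a$ but not $p_a$.]

So before conditioning the assignment satisfies $Q$ with probability $\mathbb E\bar Q(p)$. By Claim 2.5 below, this is at most $\rho(Q)$. Conditioning changes probabilities by $O(n^2/N)$, and $N$ is arbitrary. $\square_{2.1}$

The next claim shows that $Q$ adds very little to $P_n$ on any orbit far from the threshold.

**2.4 Claim.** *Suppose that $Q\supseteq P_n$ supports no pairwise independent distribution. If $\ell(p)\le-5$, then*
$$\bar Q(p)\le\frac{26000}{(|\ell(p)|-3)^2}.$$

*Proof.* By 1.5(2), take a polynomial $q$ of degree at most $2$, with no constant term, which is positive on $Q$. Substituting $z_a=y_ap_a$ gives $q=L(p)+R(y,p)$, where
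$$L(p)=\sum_{a=0}^n\lambda_ap_a,\qquad R(y,p)=\sum_a C_a(p_a)\,y_a+\sum_{a<b}C_{ab}(p_a,p_b)\,y_ay_b$$
for some real functions $C_a,C_{ab}$. Thus $L$ is the average of $q$ over $\Pi$.

$(*)_1$ $L(p)$ has the same strict sign as $\ell(p)$, for every $p$.

[Why? If $\ell(p)>0$, the whole orbit lies in $Q$, so $L(p)>0$. Both functions are odd.]

$(*)_2$ If $\ell(p)=1$, $a\ge1$ and $p_a=1$, then $0<L(p)<2\lambda_a$.

[Why? Flipping $p_a$ makes $\ell$ negative, and so it makes $L$ negative.]

In particular $\lambda_1,\dots,\lambda_n$ are positive. Scale $q$ so that the largest of them is $\lambda_c=1$. Then $0<L<2$ on $W_-\cup W_+$.

$(*)_3$ At most one $a\in[n]$ has $\lambda_a\le\frac12$.

[Why? Suppose that $a\ne b$ both do. Choose $p\in W_-$ with $p_a=p_b=1$ and $p_c=-1$, and flip these three coordinates. Then $\ell$ becomes $-1$, while $L$ increases by $2(1-\lambda_a-\lambda_b)\ge0$. This contradicts $(*)_1$.]

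$(*)_4$ If $\ell(p)\le-5$, then $L(p)\le-(|\ell(p)|-3)/2$.

[Why? Let $d=(|\ell(p)|-1)/2$, and change $d$ of $p_1,\dots,p_n$ from $-1$ to $1$. This is possible, since changing all the negative ones would make $\ell$ positive. The new point $p'$ has $\ell(p')=-1$, so $L(p')<0$. By $(*)_3$, $L(p')-L(p)\ge d-1$.]

Next we bound the part of $q$ which the averaging removed. Let
$$V(p)=\mathbb E_yR(y,p)^2=\sum_aC_a(p_a)^2+\sum_{a<b}C_{ab}(p_a,p_b)^2 .$$

$(*)_5$ $V(p)\le324$ for $p\in W_-\cup W_+$.

[Why? The function $q(\cdot,p)$ is positive and has mean $L(p)<2$. It has degree at most $2$ in $y$. So by 1.6, $V(p)\le\mathbb E_yq^2\le81\cdot4$.]

$(*)_6$ $V(p)\le6480$ for every $p$.

[Why? Choose one of $W_-,W_+$ by a fair coin, and choose $p'$ uniformly in it. In each slice, each sign occurs at least $n/4$ times among coordinates $1,\dots,n$. So $(p'_0,p'_b)$ takes each of its four values with probability at least $\frac18$. For $1\le a<b$, the pair $(p'_a,p'_b)$ takes each value with probability at least
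$$\frac{(n/4)(n/4-1)}{n(n-1)}\ge\frac1{20}.$$
Each term of $V$ is non-negative and depends on at most two coordinates. Hence $V(p)\le20\,\mathbb EV(p')$, and $(*)_5$ applies.]

If $(y,p)\in Q$, then $R(y,p)>-L(p)$. The claim follows from $(*)_4$, $(*)_6$ and Chebyshev's inequality. $\square_{2.4}$

**2.5 Claim.** *There is $n_0$ such that the following holds for all $n\ge n_0$ and all $Q$ as in 2.4. Suppose that $|t|\le\tau\le1$ and $t\le\frac13$. Let $p_0,\dots,p_n$ be independent signs with $\mathbb Ep_0=-\tau$ and $\mathbb Ep_a=t$ for $a\ge1$. Then $\mathbb E\bar Q(p)\le\rho(Q)$.*

*Proof.* All implied constants in this proof are absolute. Write $\mathbb E_t$ for expectation over independent signs $p_1,\dots,p_n$ of mean $t$. Put $g_\pm=\bar Q(\pm1,p_1,\dots,p_n)$ and $G_\pm(t)=\mathbb E_tg_\pm$. Then
$$\mathbb E\bar Q(p)=\frac{1-\tau}2G_+(t)+\frac{1+\tau}2G_-(t),\qquad \rho(Q)=\frac{G_+(0)+G_-(0)}2 .$$

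$(*)_1$ For $t\le\frac13$ we have $\mathbb E_tg_-^2=O(n^{-4})$. For $t\ge-\frac13$ we have $\mathbb E_t(1-g_+)^2=O(n^{-4})$.

[Why? By Hoeffding's inequality, $|p_1+\dots+p_n-tn|\le n/15$ except with probability $2e^{-n/450}$. On this event, in the first case $\ell\le1-n/10$, and 2.4 gives $g_-=O(n^{-2})$. In the second case $\ell\ge n/10-1>0$, so $g_+=1$.]

$(*)_2$ For $|t|\le\frac13$ we have $|G'_\pm(t)|=O(n^{-3/2})$.

[Why? For any function $g$, Cauchy–Schwarz gives
$$\Big|\frac d{dt}\mathbb E_tg\Big|=\frac{\big|\mathbb E_t\big[g\sum_{a=1}^n(p_a-t)\big]\big|}{1-t^2}\le\Big(\frac{n\,\mathbb E_tg^2}{1-t^2}\Big)^{1/2}.$$
Apply this to $g_-$ and to $1-g_+$.]

So for large $n$ we have $G_-\le\frac1{10}$ on $[-1,\frac13]$, $G_+(0)\ge\frac9{10}$, and $|G_\pm'|\le\frac1{10}$ on $[-\frac13,\frac13]$.

*Case 1: $|t|\le\frac13$.* Replacing $t$ by $0$ costs at most $|t|/10$. Hence
$$\mathbb E\bar Q(p)\le\rho(Q)-\frac\tau2\big(G_+(0)-G_-(0)\big)+\frac{|t|}{10}\le\rho(Q)-\frac{4\tau}{10}+\frac\tau{10}\le\rho(Q).$$

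*Case 2: $t<-\frac13$.* Then $\tau>\frac13$, so $\mathbb E\bar Q(p)\le\frac13+\frac1{10}<\frac12\le\rho(Q)$. $\square_{2.5}$

**2.6 Conclusion.** *Theorem 0.1 holds.*

*Proof.* Combine 2.1, 2.3(2) and 1.4(1). $\square_{2.6}$

*Remark.* The correlation of $(y_0,z_0)$ can only hurt an assignment. The use of such a pair goes back to the $\{i,j\}$-negativity condition of [AH13]. Here its loss also pays for the gain from the other $n$ pairs, with enough room to cover every $Q$.

## §3 Symmetric predicates without negations: a characterization

In this section the setting is unsigned, $P$ is as in 0.2, and $G$ is a $2$-transitive group preserving $P$.

**3.1 Definition.** 1) For a distribution $\mu$ on $\Sigma^k$, let
$$M[\mu](a,b)=\frac1{k(k-1)}\sum_{i\ne j}\mu(x_i=a,\ x_j=b).$$
Let $K(P)=\{M[\mu]:\mu(P)=1\}$. This is a convex polytope of symmetric matrices.

2) The *complete instance* on $N\ge k$ variables is the uniform distribution on $k$-tuples of distinct variables.

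Averaging $\mu$ over $G$ preserves $\mu(P)$ and $M[\mu]$. After averaging, every ordered pair of distinct coordinates has law $M[\mu]$.

**3.2 Main Claim.** *Conditions (a)–(d) are equivalent:*

*(a) $K(P)$ contains a PSD matrix;*

*(b) every complete instance has $\operatorname{sdp}=1$;*

*(c) $P$ has a full gap;*

*(d) $P$ is not roundable.*

*For symmetric $P\subseteq\{0,1\}^k$ they are also equivalent to*

*(e) $k(s_0+s_1-1)^2\ge4(k-1)s_0s_1$.*

*Proof.* **(a) ⇒ (b):** Take a $G$-invariant $\mu$ on $P$ with $M=M[\mu]$ PSD. Let $D$ be the diagonal matrix given by the law of $x_1$. Then $D-M$ is PSD, because
$$h^{\mathsf T}(D-M)h=\tfrac12\,\mathbb E_\mu\big(h(x_1)-h(x_2)\big)^2 .$$
Choose vectors $(c_a)$ with Gram matrix $M$, vectors $(d_a)$ with Gram matrix $D-M$, and orthonormal vectors $(e_u)$. Then
$$v_*=\Big(\sum_ac_a\Big)\oplus0,\qquad v_{u,a}=c_a\oplus(e_u\otimes d_a),\qquad \mu_C=\mu$$
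is a solution of value $1$.

**(b) ⇒ (c):** Suppose an assignment uses the symbols with frequencies $\alpha$. Then $k$ independent random variables of the instance satisfy $P$ with probability $\alpha^{\otimes k}(P)\le\rho$. So the complete instance has $\operatorname{opt}\le\rho+k^2/N$.

**(c) ⇒ (d):** This is immediate from the definitions.

**(d) ⇒ (a):** This is Claim 3.4 below.

**(a) ⇔ (e):** This computation is in [GL17]; we repeat it for completeness. Let $s$ be the weight of $x\sim\mu$, and put
$$p=\frac{\mathbb Es}k,\qquad r=\frac{\mathbb E\,s(s-1)}{k(k-1)}.$$
Then $\det M[\mu]=r-p^2$. So (a) says that $r\ge p^2$ is possible, which is the condition of [AH13].

Fix $p\in[s_0/k,s_1/k]$. Since $(s-s_0)(s-s_1)\le0$ on $P$, the largest $r$ is attained when $s$ takes only the values $s_0,s_1$. For this $r$,
$$k(k-1)(p^2-r)=\phi(p):=(kp-s_0)(kp-s_1)+kp(1-p).$$
The convex quadratic $\phi$ is positive on $[0,1]\setminus[s_0/k,s_1/k]$. Its minimum is at $(s_0+s_1-1)/(2k-2)$, which lies in $[0,1]$ because $1\le s_0\le s_1\le k-1$. So (a) holds iff $\phi$ has non-negative discriminant, and this is (e). $\square_{3.2}$

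As in [GL17], the algorithm perturbs an optimal bias. It needs a direction in which the second derivative of the acceptance probability is strictly negative. The next claim finds one by conditioning the optimal product measure on $P$.

**3.3 Claim.** *Assume that $K(P)$ contains no PSD matrix, and let $\alpha^{\otimes k}(P)=\rho$. Then there are $\kappa>0$ and $h:\Sigma\to[-1,1]$ with $\mathbb E_\alpha h=0$ such that the following holds. If $t_1,\dots,t_k\in[-1,1]$, and the $x_i$ are independent with laws $\alpha(a)(1+t_ih(a))$, then*
$$\Pr[x\in P]=\rho\Big(1-\kappa\sum_{i<j}t_it_j+\sum_{|S|\ge3}\gamma_S\prod_{i\in S}t_i\Big),$$
*where the $\gamma_S$ are constants with $|\gamma_S|\le1$.*

*Proof.* As $P\ne\emptyset$, we have $\rho>0$. Let $\nu$ be $\alpha^{\otimes k}$ conditioned on $P$. It is $G$-invariant. For every $h:\Sigma\to[-1,1]$ with $\mathbb E_\alpha h=0$, we have

$(*)_1$ $\displaystyle\Pr[x\in P]=\rho\;\mathbb E_\nu\prod_{i=1}^k\big(1+t_ih(x_i)\big)$;

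$(*)_2$ $\mathbb E_\nu h(x_i)=0$ for all $i$.

[Why? The first is the definition of $\nu$. For the second, set every $t_i$ equal to $t$. By the choice of $\alpha$, the expression in $(*)_1$ is maximal at $t=0$. So $\sum_i\mathbb E_\nu h(x_i)=0$, and the terms are equal by transitivity.]

Since $M[\nu]\in K(P)$ is not PSD, some $h_0:\Sigma\to[-\frac12,\frac12]$ has $\mathbb E_\nu h_0(x_1)h_0(x_2)<0$. Put $c=\mathbb E_\alpha h_0$ and $h=h_0-c$. By $(*)_2$,
$$-\kappa:=\mathbb E_\nu h(x_1)h(x_2)=\mathbb E_\nu h_0(x_1)h_0(x_2)-c^2<0 .$$
By $2$-transitivity, every pair of coordinates gives the same value. Now expand $(*)_1$. $\square_{3.3}$

**3.4 Claim.** *If $K(P)$ contains no PSD matrix, then $P$ is roundable.*

*Proof.* Separate the compact convex set $K(P)$ from the PSD cone, which is closed and self-dual. This gives a PSD matrix $B$ with $\langle B,M\rangle\le-1$ for all $M\in K(P)$. Write $B(a,a')=\langle b_a,b_{a'}\rangle$, and let $\beta=\max|B(a,a')|$.

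Take a solution of value at least $1-\delta_0$, where $\delta_0=1/(2+2\beta)$. Put
$$w_u=\sum_ab_a\otimes v_{u,a}.$$
For a constraint $C=(u_1,\dots,u_k)$ we have $\langle w_{u_i},w_{u_j}\rangle=\mathbb E_{\mu_C}B(x_i,x_j)$. Hence $\|w_{u_i}\|^2\le\beta$, and
$$\binom k2^{-1}\sum_{i<j}\langle w_{u_i},w_{u_j}\rangle=\langle B,M[\mu_C]\rangle\le-1+(1+\beta)\big(1-\mu_C(P)\big).$$
The average of the right side over $C$ is at most $-\frac12$.

Let $\alpha,h,\kappa$ be as in 3.3. Draw a standard Gaussian vector $g$ and put $t_u=\operatorname{cl}(\varepsilon\langle g,w_u\rangle)$. Independently for each $u$, assign the symbol $a$ with probability $\alpha(a)(1+t_uh(a))$. By 3.3 and 1.7, the expected value is at least
$$\rho\Big(1+\frac\kappa2\binom k2\varepsilon^2-O(\varepsilon^3)\Big).$$
The constant depends only on $P$. For a small fixed $\varepsilon$, this is at least $\rho+\delta$ for some $\delta\in(0,\delta_0]$. $\square_{3.4}$

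**3.5 Conclusion.** *Theorem 0.2 holds. In particular, the conjecture of Guruswami and Lee is true.*

*Proof.* Since $P$ contains no constant string, $\rho<1$. Apply 3.2 and 1.4. $\square_{3.5}$

*Remark.* On two symbols, a PSD pair law is a mixture of laws $\alpha\otimes\alpha$. On larger alphabets, asking for such a mixture would give the wrong criterion.

Let $\Sigma=\mathbb Z_5$ and $k=11$. Accept the strings consisting of five copies of some $c$ and six copies of $c+1$. The uniform distribution on them has pair law $(5I+3A)/55$, where $A$ is the adjacency matrix of the pentagon. This is PSD, since the least eigenvalue of $A$ is $-(1+\sqrt5)/2$. So $P$ is resistant.

Every member of $K(P)$ puts mass $6/11$ off the diagonal. In a mixture lying in $K(P)$, each $\alpha$ would be supported on two adjacent symbols, so this mass would be at most $\frac12$.

## §4 Symmetric predicates with negations

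We return to the signed setting, and let
$$P=\Big\{x\in\{\pm1\}^{10}:\ \sum_ix_i\in\{-6,2\}\Big\},\qquad\rho=\frac{255}{1024}.$$

**4.1 Fact.** 1) *On $P$ we have $2\sum_ix_i+\sum_{i<j}x_ix_j=1$. So $P$ supports no pairwise independent distribution.*

2) *Let $F(t)$ be the probability of $P$ for independent signs of mean $t$. Then $F(t)+F(-t)\le2\rho$ for all $t\in[-1,1]$.*

3) *The multilinear expansion of the indicator of $P$ is*
$$\rho+\frac{15}{1024}\sum_ix_i-\frac1{1024}\sum_{i<j}x_ix_j+(\text{terms of degree at least }3).$$

*Proof.* 1) With $\sigma=\sum x_i$, expand $(\sigma-2)(\sigma+6)=0$.

2) We have $1024F(t)=210(1+t)^6(1-t)^4+45(1+t)^2(1-t)^8$. Its even part is
$$255-45t^2-210t^4-210t^6-45t^8+255t^{10}\le255-255t^{10}.$$

3) The coefficients of $t$ and $t^2$ in $1024F(t)$ are $150$ and $-45$. By symmetry, they are shared equally among the $10$ coordinates and the $45$ pairs respectively. $\square_{4.1}$

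**4.2 Claim.** *$P$ has a full gap.*

*Proof.* Choose a random $10$-tuple of distinct variables out of $N$. By a fair coin, negate all of them or none. By 4.1(2), an assignment of mean $t$ has value at most
$$\tfrac12\big(F(t)+F(-t)\big)+100/N\le\rho+100/N .$$

Give probability $\frac34$ to a string of sum $2$ and probability $\frac14$ to a string of sum $-6$, and average over all permutations. The sum has mean $0$ and second moment $12$. So the resulting distribution $\mu$ has $\mathbb Ex_i=0$ and $\mathbb Ex_ix_j=\frac1{45}$ for $i\ne j$.

With $v_*,e,(e_u)$ orthonormal, put $v_u=\sqrt{1/45}\,e+\sqrt{44/45}\,e_u$. Taking $\mu_C=\mu$ for both kinds of constraint gives a solution of value $1$. $\square_{4.2}$

**4.3 Claim.** *There is $\delta>0$ such that every instance with $\operatorname{sdp}\ge1-\delta$ has an assignment of value at most $\rho-\delta$. If the instance is $10$-partite, it also has an assignment of value at least $\rho+\delta$.*

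*Proof.* Fix an optimal solution, and put
$$H=\mathbb E_C\,\mathbb E_{\mu_C}\Big[2\sum_ix_i+\sum_{i<j}x_ix_j\Big].$$
By 4.1(1), $H\ge\frac12$ when $\delta$ is small enough. Draw a standard Gaussian vector $g$, and set the variables independently with means
$$t_u=\operatorname{cl}\Big(\varepsilon\langle g,v_u\rangle-\tfrac2{15}\varepsilon^2\langle v_*,v_u\rangle\Big).$$
This formula is odd in $v_u$, so it also holds for negated literals. By 4.1(3) and 1.7, the expected value is $\rho-\varepsilon^2H/1024+O(\varepsilon^3)$.

In the partite case, draw independent standard Gaussian vectors $g_1,\dots,g_{10}$, with average $\bar g$. Put $g'_i=\sqrt{10}\,(g_i-\bar g)$. For $i\ne j$ we have $\mathbb E\langle g'_i,v\rangle\langle g'_j,v'\rangle=-\langle v,v'\rangle$. For $u$ in the $i$-th part, use
$$t_u=\operatorname{cl}\Big(\varepsilon\langle g'_i,v_u\rangle+\tfrac2{15}\varepsilon^2\langle v_*,v_u\rangle\Big).$$
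Now the expected value is $\rho+\varepsilon^2H/1024+O(\varepsilon^3)$. Choose $\varepsilon$ small, and then $\delta$ small. $\square_{4.3}$

**4.4 Conclusion.** *Theorem 0.3 holds.*

*Proof.* $P$ is resistant by 4.2 and 1.4(1). It supports no pairwise independent distribution by 4.1(1).

By 4.3, $\operatorname{sdp}<1-\delta$ on every instance all of whose assignments have value within $\delta/2$ of $\rho$. The same holds on every $10$-partite instance with $\operatorname{opt}\le\rho+\delta/2$. So the semidefinite program distinguishes both kinds, in polynomial time, from instances with $\operatorname{opt}\ge1-\delta/2$. $\square_{4.4}$
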